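\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\Hc{\mathcal H}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\Oc{\mathcal O}
\newcommand\Pj{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\mm{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A splitting criterion on general hypersurfaces]{A splitting criterion for bundles of rank less than $n$ on a general $n$-dimensional hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

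\begin{abstract}
We prove that Horrocks' criterion holds, in every rank smaller than $n$, on a general hypersurface $X\subset\Pj^{n+1}$ of degree $r\geq 2n$. For arbitrary degree it holds up to rank $(nr-2)/(r+2)$, and we bound from below the codimension of the set of hypersurfaces on which it fails. A characterization of determinantal subvarieties of codimension $2$ in $X$ with few equations follows.
\end{abstract}
\maketitle

\section{Introduction}

The geometry of a smooth hypersurface $X\subset\Pj^{n+1}$ is reflected in those subvarieties and vector bundles which do not come from the ambient space. When $X$ is general and its degree $r$ is high, such objects should be hard to find. For divisors and line bundles this is the theorem of Noether and Lefschetz. In higher codimension the literal analogue, proposed by Griffiths and Harris \cite{GH}, was disproved by Voisin \cite{Vo}, and one looks for the range in which it survives.

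For bundles, the model is the following result. We say that a bundle {\it splits} if it is a direct sum of twists of the structure sheaf. We say that it is {\it arithmetically Cohen--Macaulay (ACM)} if none of its twists has intermediate cohomology.

\begin{theorem}[Horrocks, \cite{Ho}]
A vector bundle on a projective space splits if and only if it is ACM.
\end{theorem}

Every smooth hypersurface of degree $r\geq2$ carries ACM bundles which do not split, so the problem is to find the ranks in which the criterion remains true. Buchweitz, Greuel and Schreyer \cite{BGS} conjectured that it holds in rank smaller than $2^{\lfloor (n-1)/2\rfloor}$. Ravindra and Tripathi \cite{RT1} conjectured twice this bound for general hypersurfaces of high degree. On any smooth hypersurface, the criterion holds in rank smaller than $n/2$ by a theorem of Bruns \cite{Br}, and in rank $3$ for $n\geq5$ by Tripathi \cite{Tr}.

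The gain which comes from the generality of $X$ has been studied one rank at a time. Chiantini and Madonna \cite{CM} proved the criterion for rank $2$ bundles on a general sextic threefold, and asked about higher degrees. Mohan Kumar, Rao and Ravindra settled rank $2$ on general threefolds of degree $r\geq6$ and general fourfolds of degree $r\geq3$ (\cite{MRR1}, \cite{MRR2}, see also \cite{Ra}). Rank $3$ on general fourfolds is treated in \cite{RT1} and \cite{RT2}. In arbitrary rank there are results under further hypotheses on the bundle: see \cite{RR} and \cite{LRR} for globally generated bundles with small first Chern class or small regularity, and \cite{LRT} for a bound close to $n$ on the rank of Ulrich bundles.

Our main result doubles the range of Bruns, with no further hypothesis on the bundle.

\begin{theorem}\label{main}
Let $X\subset\Pj^{n+1}$, $n\geq2$, be a general hypersurface of degree $r\geq 2n$. A vector bundle of rank smaller than $n$ on $X$ splits if and only if it is ACM.
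\end{theorem}

Here {\it general} refers to a single Zariski open set, which works for all bundles. The sextic threefold is the case $n=3$, $r=2n$. For subvarieties we obtain:

\begin{corollary}\label{codim2}
Let $X$ be as in Theorem \ref{main}, with $n\geq3$, and let $Z\subset X$ be an ACM subscheme of codimension $2$. Assume that the homogeneous ideal of $Z$ in $X$ has at most $n$ generators, or that its canonical module has at most $n-2$ generators. Then $Z=X\cap\Sigma$, where $\Sigma\subset\Pj^{n+1}$ is determinantal of codimension $2$.
\end{corollary}

The following examples show the role of the numerical assumptions.

\begin{example}
Every hypersurface of degree $r\leq 2n-1$ contains a line. For $n=2$ and $n=3$, and $r\ge 2$, a line on a smooth $X$ gives an ACM bundle of rank $n-1$ which does not split. So in these dimensions the bound on the degree is the best possible.
\end{example}

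\begin{example}
Let $l_0,\dots,l_n$ be linear forms defining a point of $X$, and write the equation of $X$ as $\sum l_ig_i$. The Koszul matrix factorization of this expression (see \cite{BGS}) gives an ACM bundle of rank $2^{n-1}$ which does not split. So some bound on the rank is needed, however large the degree is.
\end{example}

Theorem \ref{main} is a special case of a statement which holds in every degree. It also gives an estimate for the analogue of the Noether--Lefschetz locus, whose study was proposed in \cite{CM}.

\begin{theorem}\label{NL}
Let $n\geq2$, $r\geq2$ and $1\leq\rho<n$. The smooth hypersurfaces of degree $r$ in $\Pj^{n+1}$ which carry a non-split ACM bundle of rank $\rho$ lie in a closed subset of the space of smooth hypersurfaces, of codimension at least
$$(n-\rho)(r+2)-2n-1 .$$
In particular, on a general hypersurface every ACM bundle of rank $\rho\leq\frac{nr-2}{r+2}$ splits.
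\end{theorem}

This contains the splitting theorems of \cite{CM}, \cite{MRR1} and \cite{MRR2} quoted above. It also gives the conjecture of Buchweitz, Greuel and Schreyer for general hypersurfaces of dimension $8$ and degree $r\geq16$. Our bound is linear in $n$, and we do not prove the exponential conjectures in general.

The proof needs no classification of Chern classes or of resolutions. In section 3 we attach to a non-split ACM bundle of rank $\rho$ a subvariety $Y$ of dimension $n-\rho$, together with a twisted $1$-form on $\Pj^{n+1}$ which agrees along $Y$ with the differential of the equation of $X$. In section 4 we show that this form obstructs the deformations of $Y$ with $X$. Section 5 concludes.

The use of minimal generators with a large zero locus comes from Bruns \cite{Br} and Evans--Griffith \cite{EG}. The strategy of playing a non-zero infinitesimal invariant against a Koszul vanishing is due to Green and Voisin (\cite{Gr1}, \cite{Gr2}), and was applied to curves and bundles in \cite{Wu}, \cite{Ra} and \cite{LRR}. The connection in Lemma \ref{bott} is a variant of the one in Bott \cite{Bo}.

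Letting the degree go to infinity, we get a consequence in which the hypersurface has disappeared.

\begin{corollary}\label{complexes}
A bounded complex of finitely generated graded free modules over $\CC[x_0,\dots,x_{n+1}]$, $n\geq2$, whose homology is non-zero and of finite length, has total rank at least $4n$.
\end{corollary}

\section{Generalities}

The ground field is $\CC$. We fix $n\geq2$ and $r\geq2$, and put $\Pj=\Pj^{n+1}$, $\Oc=\Oc_\Pj$ and $L=\Oc(r)$. Let $S=\CC[x_0,\dots,x_{n+1}]$, with irrelevant ideal $\mm$, and let $U\subset S_r$ be the open set of equations of smooth hypersurfaces. For $f\in U$ we call $X$ the corresponding hypersurface, so that $K_X=(K_\Pj\otimes L)|_X$. The homogeneous ideal in $S$ of a subvariety $Y$ is $I_Y$. The letter $d$ always denotes the exterior derivative, and $\iota$ denotes contraction.

\begin{definition}
A vector bundle $\E$ on $X$ is {\it ACM} if $H^i(\E(t))=0$ for $0<i<n$ and all $t\in\ZZ$.
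\end{definition}

\begin{remark}[Eisenbud, \cite{Ei}]\label{mf}
The bundle $\E$ is ACM exactly when $H^0_*(\E)=\bigoplus_t H^0(\E(t))$ is a maximal Cohen--Macaulay module over $S/(f)$. Then its minimal resolution over $S$ has the form
$$0\to F_1\xrightarrow{\ A\ }F_0\to H^0_*(\E)\to0 ,$$
where $A$ is a square matrix with entries in $\mm$. Since $f$ kills the cokernel, there is a homogeneous matrix $B$ with $AB=BA=f\cdot\mathrm{Id}$.
\end{remark}

A sheaf $\mathcal F$ on $\Pj$ is {\it $m$-regular} if $H^i(\mathcal F(m-i))=0$ for all $i>0$. It is then $m'$-regular for all $m'\geq m$.

\begin{remark}\label{reg}
If two vector bundles on $\Pj$ are respectively $m$-regular and $m'$-regular, their tensor product is $(m+m')$-regular. The $a$-th exterior power of an $m$-regular bundle is $am$-regular (\cite{La}, 1.8.9 and 1.8.10). By the Euler sequence $T_\Pj$ is $0$-regular, hence so are its exterior powers.
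\end{remark}

We need the vanishing theorem of \cite{Gr1}, and we recall its short proof.

\begin{proposition}[Green]\label{green}
Let $V\subset S_r$ be a subspace of codimension $c$ without base points, and let $\M$ be the kernel of $V\otimes\Oc\to L$. Then $\bigwedge^a\M$ is $(a+c)$-regular for all $a\geq0$.
\end{proposition}

\begin{proof}
Choose a flag $V=V_c\subset\dots\subset V_0=S_r$, and let $\M_i$ be the kernel of $V_i\otimes\Oc\to L$. We show that $\bigwedge^a\M_i$ is $(a+i)$-regular, by induction on $i$ and descending induction on $a$. The defining sequence shows that $\M_0$ is $1$-regular, so the case $i=0$ follows from Remark \ref{reg}. For $i>0$ we have $\M_{i-1}/\M_i\cong\Oc$, whence
$$0\to\textstyle\bigwedge^{a+1}\M_i\to\bigwedge^{a+1}\M_{i-1}\to\bigwedge^a\M_i\to0 .$$
The first term is $(a+i+1)$-regular and the second is $(a+i)$-regular. So the third is $(a+i)$-regular.
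\end{proof}

\section{ACM bundles with small rank}

The subvarieties attached to an ACM bundle have the following property.

\begin{definition}
Let $Y\subset X$ be a subvariety. We say that $f$ is {\it redundant} for $Y$ if it is not a minimal generator of $I_Y$, that is, if $f\in\mm I_Y$. Equivalently,
\begin{equation}\label{red}
f=x_0f_0+\dots+x_{n+1}f_{n+1},\qquad f_i\in (I_Y)_{r-1}.
\end{equation}
\end{definition}

\begin{proposition}\label{zero}
Let $\E$ be an ACM bundle of rank $\rho$ on a smooth hypersurface $X$.
\begin{enumerate}
\item If a homogeneous minimal generator of $H^0_*(\E)$ vanishes along $Y$, then $f$ is redundant for $Y$.
\item If $\E$ does not split and $\rho\leq n$, then $f$ is redundant for some irreducible subvariety of dimension $n-\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Remark \ref{mf}.

(1) Choose a homogeneous basis of $F_0$ whose first element $e$ maps to the given generator. If $y$ is a non-zero point of the cone over $Y$, then $e$ lies in the image of $A(y)$. Since $B(y)A(y)=f(y)\cdot\mathrm{Id}=0$, we get $B(y)e=0$. So the entries $B_{i1}$ of the first column of $B$ belong to $I_Y$, and
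$$f=\sum_iA_{1i}B_{i1}\in\mm I_Y .$$

(2) Let $s_1,\dots,s_m$ be minimal generators, of degrees $a_1\leq\dots\leq a_m$. They generate $\E$, which does not split, so $m>\rho$. Fix $x\in X$. The values of the $s_i$ at $x$ are linearly dependent, so some $s_j(x)$ lies in the span of the preceding ones. Thus there are forms $c_i$ of degree $a_j-a_i\geq0$ such that
$$s=s_j-\sum_{i<j}c_is_i$$
vanishes at $x$. The section $s$ is again a minimal generator. Its zero locus is not empty and is locally defined by $\rho$ equations, so it contains an irreducible subvariety of dimension $n-\rho$. Now apply (1).
\end{proof}

Next we translate redundancy into the existence of a differential form. Recall that $df$ is a nowhere vanishing section of $(\Omega^1_\Pj\otimes L)|_X$.

\begin{lemma}\label{form}
If $f$ is redundant for $Y$, there exists $\alpha\in H^0(\Pj,\Omega^1_\Pj\otimes L)$ such that $\alpha(y)=df(y)$ for all $y\in Y$.
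\end{lemma}

\begin{proof}
Using \eqref{red}, put $\alpha=df-r\sum f_i\,dx_i$ on $\CC^{n+2}$. This form is homogeneous of degree $r$. Its contraction with the Euler vector field is $rf-r\sum x_if_i=0$. So it descends to a section of $\Omega^1_\Pj\otimes L$, and it agrees with $df$ wherever all the $f_i$ vanish.
\end{proof}

For the rest of this section, assume that $f\in U$ is redundant for an irreducible subvariety $Y$ of dimension $k\geq1$, and fix $\alpha$ as in the lemma. We have no control on the singularities of $Y$, so we choose a desingularization $\pi:\widetilde Y\to Y\subset\Pj$. We keep the names $L$, $K_X$ and $K_\Pj$ for the pull-backs of these line bundles. Put $\K=\pi^*T_X$. There is an exact sequence of vector bundles on $\widetilde Y$
\begin{equation}\label{tang}
0\to\K\to\pi^*T_\Pj\xrightarrow{\ \alpha=df\ }L\to0 ,
\end{equation}
whose class we call $\varepsilon\in H^1(\K\otimes L^{-1})$. The differential $d\pi$ maps $T_{\widetilde Y}$ into $\K$. Its transpose gives restriction maps
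$$\mathrm{res}:\textstyle\bigwedge^j\K^\vee\to\Omega^j_{\widetilde Y}.$$

In a local trivialization of $L$, $\alpha$ is an ordinary holomorphic $1$-form on an open subset of $\Pj$. The formula
\begin{equation}\label{leibniz}
d(g\alpha)=dg\wedge\alpha+g\,d\alpha
\end{equation}
shows that the restrictions of the local forms $d\alpha$ to $\K$ glue to a section
$$\sigma\in H^0(\widetilde Y,\textstyle\bigwedge^2\K^\vee\otimes L).$$
The pull-back of $\alpha$ to $\widetilde Y$, as a differential form, is $d(f\circ\pi)=0$. So the pull-back of $d\alpha$ vanishes too, that is, $\mathrm{res}(\sigma)=0$.

We can contract $\sigma^k$ with $\varepsilon$, $k$ times, and then restrict. The twists cancel, and we get a class in $H^k(K_{\widetilde Y})\cong\CC$. The key point is that this class depends only on the degree of $Y$.

\begin{lemma}\label{bott}
The class $\mathrm{res}(\iota_\varepsilon^k\,\sigma^k)\in H^k(K_{\widetilde Y})$ is a non-zero multiple of $c_1(L)^k=r^k\deg Y$. In particular it does not vanish, and $2k\leq n$.
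\end{lemma}

\begin{proof}
Choose a $C^\infty$ section $u$ of $\pi^*T_\Pj\otimes L^{-1}$ with $\alpha(u)=1$. Then $\bar\partial u$ is a $(0,1)$-form with values in $\K\otimes L^{-1}$, which represents $\varepsilon$. We use the same letter for it.

Expand $\iota_\varepsilon^k\sigma^k$ by the Leibniz rule. If in some term a factor $\sigma$ is contracted twice, then another factor is not contracted at all, and the term is killed by $\mathrm{res}$. Hence
$$\mathrm{res}(\iota_\varepsilon^k\sigma^k)=\pm\,k!\,\Theta^k,\qquad\Theta=\mathrm{res}(\iota_\varepsilon\sigma),$$
where $\Theta$ is a $(1,1)$-form on $\widetilde Y$.

To identify $\Theta$, let $\alpha_a$ and $u_a$ be the expressions of $\alpha$ and $u$ in local trivializations of $L$ on $\Pj$. Define local $(1,0)$-forms on $\widetilde Y$ by
$$\theta_a(v)=d\alpha_a(u_a,d\pi(v)).$$
Since $d\alpha_a$ and $d\pi$ are holomorphic, $\bar\partial\theta_a=\pm\Theta$. If $\alpha_b=g\alpha_a$, then $u_b=g^{-1}u_a$. We have $\alpha_a(u_a)=1$ and $\alpha_a\circ d\pi=0$, so \eqref{leibniz} gives
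$$\theta_b=\theta_a-\pi^*(dg/g).$$
Thus the $\theta_a$ define a connection of type $(1,0)$ on $L$, and the Dolbeault class of $\Theta$ is $\pm2\pi i\,c_1(L)$. This proves the first claim. In particular $\sigma^k\neq0$, and since $\K$ has rank $n$ we get $2k\leq n$.
\end{proof}

\begin{remark}
Proposition \ref{zero} and the inequality $2k\leq n$ already give the bound $\rho\geq n/2$ of Bruns. So far $X$ is any smooth hypersurface.
\end{remark}

\section{Subvarieties and general hypersurfaces}

We now let $X$ move. For $k\geq1$ we denote by:

\noindent -- $Z_k\subset U$ the set of the forms which are redundant for some irreducible subvariety of dimension $k$;

\noindent -- $W_k\subset S_{r-1}^{\,n+2}$ the set of the $(f_0,\dots,f_{n+1})$ whose common zero locus in $\Pj$ has dimension at least $k$, and such that $\sum x_if_i\in U$.

The set $W_k$ is locally closed, by semicontinuity of the dimension of fibers. By \eqref{red}, $Z_k$ is its image under $(f_i)\mapsto\sum x_if_i$. So $Z_k$ is constructible. Let $\overline Z_k$ be its closure in $U$.

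With the notation of section 3, consider the coherent sheaves
$$\N=\K/d\pi(T_{\widetilde Y}),\qquad\N'=\pi^*T_\Pj/d\pi(T_{\widetilde Y}).$$
They may have torsion, which will do no harm. Sequence \eqref{tang} induces
\begin{equation}\label{normal}
0\to\N\to\N'\xrightarrow{\ df\ }L\to0 ,
\end{equation}
whose class $\bar\varepsilon\in H^1(\N\otimes L^{-1})$ is the image of $\varepsilon$.

\begin{lemma}\label{deform}
Let $Z$ be an irreducible component of $\overline Z_k$, of codimension $c$ in $U$. Then there exist:
\begin{enumerate}
\item a form $f\in Z$ which is redundant for an irreducible subvariety $Y$ of dimension $k$, and a desingularization $\pi:\widetilde Y\to Y$;
\item a subspace $V\subset S_r$ of codimension $c$, without base points;
\item a linear map $\nu:V\to H^0(\N')$ with $df(\nu(h))=\pi^*h$ for all $h\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some component $W$ of $W_k$ dominates $Z$. Over the algebraic closure of the function field of $W$, choose an irreducible subvariety of dimension $k$ in the zero locus of the $f_i$, and desingularize it. Spreading out, we get a smooth variety $Q$, a dominant map $\varphi:Q\to Z$, a smooth projective family $\mathcal Y\to Q$ and a morphism $\Pi:\mathcal Y\to\Pj$. For each $q\in Q$, the fiber $\mathcal Y_q$ is a desingularization of a $k$-dimensional subvariety for which $\varphi(q)$ is redundant.

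Take $q$ general, and put $f=\varphi(q)$ and $\widetilde Y=\mathcal Y_q$. By generic smoothness $Z$ is smooth at $f$, and $d\varphi$ maps $T_qQ$ onto $V=T_fZ\subset S_r$. The connected group $GL_{n+2}$ preserves $Z_k$, hence it preserves $Z$. So $V$ contains all the forms $x_i\,\partial f/\partial x_j$. These have no common zero, because $X$ is smooth.

Let $v\in T_qQ$ and $h=d\varphi(v)$. Locally on $\widetilde Y$, lift $v$ to a section $\tilde v$ of $T_{\mathcal Y}|_{\widetilde Y}$. Two lifts differ by a vector field on $\widetilde Y$, so the $d\Pi(\tilde v)$ glue to a global section of $\N'$. The form $\varphi(q')$ vanishes on $\Pi(\mathcal Y_{q'})$ for all $q'$. Differentiating this identity along $\tilde v$ gives
$$\pi^*h+df(d\Pi(\tilde v))=0 .$$
It is now enough to choose $v$ linearly in $h$ and to put $\nu(h)=-d\Pi(\tilde v)$.
\end{proof}

\begin{proposition}\label{codim}
Every component of $\overline Z_k$ has codimension at least $k(r+2)-2n-1$ in $U$.
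\end{proposition}

\begin{proof}
Take a component of codimension $c$ and the data of Lemma \ref{deform}. Choose $\alpha$ as in Lemma \ref{form}. Put $p=n-2k$, which is non-negative by Lemma \ref{bott}. We assume that
\begin{equation}\label{absurd}
c\leq k(r+2)-2n-2,\qquad\text{that is,}\qquad kr-n-2\geq p+c ,
\end{equation}
and we show that the class of Lemma \ref{bott} vanishes.

\smallskip
{\it Step 1: a bundle on $\Pj$.} Put $\Hc=T_\Pj\oplus(V\otimes\Oc)$. Let $\lambda:\Hc\to L$ be equal to $\alpha$ on the first summand and to the evaluation on the second. Since $V$ has no base points, $\lambda$ is surjective everywhere, even at the zeros of $\alpha$. We get an exact sequence of vector bundles on $\Pj$
\begin{equation}\label{G}
0\to\G\to\Hc\xrightarrow{\ \lambda\ }L\to0 ,
\end{equation}
with class $\eta\in H^1(\G\otimes L^{-1})$.

Projection on $T_\Pj$ gives $0\to\M\to\G\to T_\Pj\to0$, with $\M$ as in Proposition \ref{green}. Thus $\bigwedge^{p+1}\G$ has a filtration with quotients $\bigwedge^a\M\otimes\bigwedge^bT_\Pj$, where $a+b=p+1$. By Proposition \ref{green} and Remark \ref{reg} they are all $(p+1+c)$-regular. Hence $H^1((\bigwedge^{p+1}\G)(t))=0$ for $t\geq p+c$. Since $K_\Pj\otimes L^k=\Oc(kr-n-2)$, inequality \eqref{absurd} gives
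\begin{equation}\label{van}
H^1(\Pj,\textstyle\bigwedge^{p+1}\G\otimes K_\Pj\otimes L^k)=0 .
\end{equation}

\smallskip
{\it Step 2: a global section.} By \eqref{leibniz}, the local forms $\alpha\wedge(d\alpha)^k$ glue to a section of $\Omega_\Pj^{2k+1}\otimes L^{k+1}$ on the whole of $\Pj$. As $2k+1+p=\dim\Pj$, we can view it as a section
$$\zeta\in H^0(\Pj,\textstyle\bigwedge^pT_\Pj\otimes K_\Pj\otimes L^{k+1}).$$
In this identification the exterior product with $\alpha$ becomes, up to sign, the contraction with $\alpha$. Since $\alpha\wedge\alpha=0$, we have $\iota_\alpha\zeta=0$. Regarding $T_\Pj$ as a summand of $\Hc$, this says that $\iota_\lambda\zeta=0$. The kernel of $\iota_\lambda$ on $\bigwedge^p\Hc$ is $\bigwedge^p\G$. So $\zeta$ is a section of $\bigwedge^p\G\otimes K_\Pj\otimes L^{k+1}$, and \eqref{van} forces
\begin{equation}\label{etazeta}
\eta\wedge\zeta=0 .
\end{equation}

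On $\widetilde Y$ the form $\alpha$ has no zeros and its kernel is $\K$. So $\pi^*\zeta$ is a section of $\bigwedge^p\K\otimes K_X\otimes L^k$. In a local frame of $\pi^*T_\Pj$ adapted to \eqref{tang} one has $\alpha\wedge(d\alpha)^k=\alpha\wedge\sigma^k$. Thus the isomorphism $\bigwedge^p\K\otimes K_X\cong\bigwedge^{2k}\K^\vee$ sends $\pi^*\zeta$ to $\pm\sigma^k$.

\smallskip
{\it Step 3: restriction to $\widetilde Y$.} Define $\pi^*\Hc\to\N'$ as the projection on $\pi^*T_\Pj$ and as $\nu$ on $V$. It commutes with the maps to $L$, because $\alpha=df$ along $Y$ and $df(\nu(h))=\pi^*h$. So it is a morphism from the pull-back of \eqref{G} to \eqref{normal}. The induced map $\psi:\pi^*\G\to\N$ therefore sends $\pi^*\eta$ to $\bar\varepsilon$. On the subbundle $\K\subset\pi^*\G$, it is the natural projection.

Let $\bar\zeta$ be the image of $\pi^*\zeta$ in $\bigwedge^p\N\otimes K_X\otimes L^k$. Applying $\psi$ to \eqref{etazeta} we get $\bar\varepsilon\wedge\bar\zeta=0$. As $k\geq1$, it follows that
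\begin{equation}\label{final}
\bar\varepsilon^{\,k}\wedge\bar\zeta=0\qquad\text{in }H^k(\widetilde Y,\textstyle\bigwedge^{n-k}\N\otimes K_X).
\end{equation}

Finally consider the composition
$$\tau:\ \textstyle\bigwedge^{n-k}\K\otimes K_X\cong\bigwedge^k\K^\vee\xrightarrow{\ \mathrm{res}\ }K_{\widetilde Y}.$$
It kills every local section of the form $d\pi(v)\wedge\xi$. Indeed the image of such a section is, up to sign, the contraction with $v$ of a $(k+1)$-form on $\widetilde Y$, and $\dim\widetilde Y=k$. So $\tau$ factors through $\bigwedge^{n-k}\N\otimes K_X$, and \eqref{final} gives
$$0=\tau(\varepsilon^k\wedge\pi^*\zeta)=\pm\,\mathrm{res}(\iota_\varepsilon^k\sigma^k).$$
This contradicts Lemma \ref{bott}.
\end{proof}

\section{ACM bundles of small rank on general hypersurfaces split}

\begin{proof}[Proof of Theorem \ref{NL}]
If $X$ carries a non-split ACM bundle of rank $\rho<n$, then $f\in Z_{n-\rho}$ by Proposition \ref{zero}. So the estimate follows from Proposition \ref{codim}. The bound on the codimension is positive when $(n-\rho)(r+2)\geq2n+2$, that is, when $\rho\leq(nr-2)/(r+2)$.
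\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Split bundles are ACM. If $r\geq2n$, then $\overline Z_1$ has codimension at least $r-2n+1>0$. It contains $Z_k$ for every $k\geq1$. So by Proposition \ref{zero}, for $f\in U\setminus\overline Z_1$ all ACM bundles of rank smaller than $n$ split.
\end{proof}

The same open set gives information on ACM bundles of any rank.

\begin{proposition}\label{any}
Let $X$ be general of degree $r\geq2n$, and let $\E$ be an ACM bundle on $X$.
\begin{enumerate}
\item Every homogeneous minimal generator of $H^0_*(\E)$ has at most finitely many zeros.
\item If $\E$ does not split, then $H^0_*(\E)$ has at least $2n$ minimal generators.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{zero}, since $f\notin Z_1$. For the second, the $m$ minimal generators give an exact sequence
$$0\to\E'\to\textstyle\bigoplus_{i=1}^m\Oc_X(-a_i)\to\E\to0 ,$$
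whose cohomology shows that $\E'$ is ACM. By Serre duality $\E^\vee$ is ACM too. If $\E'$ were split we would have $H^1(\E^\vee\otimes\E')=0$. Then $H^0_*(\E)$ would be a direct summand of a graded free module over $S/(f)$, hence free. So neither $\E$ nor $\E'$ splits, and both have rank at least $n$ by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codim2}]
Put $R=S/(f)$ and let $I\subset R$ be the ideal of $Z$. Since $X$ is smooth, the sheaf associated to a graded maximal Cohen--Macaulay $R$-module is an ACM bundle. So by Theorem \ref{main} such a module is free if its rank is smaller than $n$.

If $I$ has $\mu\leq n$ generators, its first syzygy module is maximal Cohen--Macaulay of rank $\mu-1$, hence free.

Assume instead that the canonical module has $t\leq n-2$ generators. Up to a twist this module is $\mathrm{Ext}^1_R(I,R)$, so its generators define an extension
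$$0\to F\to P\to I\to0$$
with $F$ free of rank $t$ and $\mathrm{Ext}^1_R(P,R)=0$. The higher groups $\mathrm{Ext}^i_R(P,R)$ vanish because $R/I$ is Cohen--Macaulay of codimension $2$. So $P$ is maximal Cohen--Macaulay of rank $t+1<n$, hence free.

In both cases $I$ has a free resolution of length one. By the Hilbert--Burch theorem, $I$ is generated by the maximal minors of a homogeneous $s\times(s+1)$ matrix. Lift the entries to $S$, and let $\Sigma\subset\Pj$ be defined by the maximal minors of the lifted matrix. Then $\Sigma\cap X=Z$. This implies that $\Sigma$ has codimension at least $2$, so it has the expected codimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complexes}]
We may assume that the complex $(F,\partial)$ is minimal. The homology of $\mathrm{End}_S(F)$ has finite length. Choose $r\geq2n$ so large that this homology vanishes in all internal degrees $\geq r$, and that $r$ exceeds the difference between the degrees of any two generators of $F$. Let $f\in S_r$ be general.

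We build a system of higher homotopies for $f$, as in \cite{Ei}. These are endomorphisms $\delta_j$ of $F$, of homological degree $2j-1$ and internal degree $jr$, with $\delta_0=\partial$ and
$$\partial\delta_1+\delta_1\partial=f,\qquad\partial\delta_j+\delta_j\partial=-\sum_{0<i<j}\delta_i\delta_{j-i}\quad(j\geq2).$$
They exist by induction, since each right hand side is a cycle of internal degree $jr$, hence a boundary. By the choice of $r$ all their entries lie in $\mm$.

The finite sum $\sum\delta_j$ exchanges the even and odd parts of $F$, and its square is $f$. After twisting the terms of $F$ by suitable multiples of $r$, it gives homogeneous square matrices $A$, $B$ with entries in $\mm$ and $AB=BA=f\cdot\mathrm{Id}$. Their size is half the total rank of $F$. The cokernel of $A$ is a non-zero maximal Cohen--Macaulay module over $S/(f)$, and it is not free because $B$ has entries in $\mm$. By Proposition \ref{any} the size of $A$ is at least $2n$.
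\end{proof}

\begin{remark}
The argument stops at rank $n$, where the zero loci of Proposition \ref{zero} may be finite and Step 3 gives nothing. The last proof shows what the full conjecture of \cite{RT1} involves: an exponential bound for general hypersurfaces of all large degrees would imply an exponential bound for the total rank of every complex as in Corollary \ref{complexes}.
\end{remark}

\begin{thebibliography}{MRR2}

\bibitem[Bo]{Bo} R. Bott, {\it On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16 (1970), 127--131.

\bibitem[Br]{Br} W. Bruns, {\it The Eisenbud--Evans generalized principal ideal theorem and determinantal ideals}, Proc. Amer. Math. Soc. 83 (1981), 19--24.

\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer, {\it Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem[CM]{CM} L. Chiantini, C. Madonna, {\it A splitting criterion for rank 2 bundles on a general sextic threefold}, arXiv:math/0407080.

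\bibitem[Ei]{Ei} D. Eisenbud, {\it Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem[EG]{EG} E. G. Evans, P. Griffith, {\it Order ideals of minimal generators}, Proc. Amer. Math. Soc. 86 (1982), 375--378.

\bibitem[Gr1]{Gr1} M. Green, {\it A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. 27 (1988), 155--159.

\bibitem[Gr2]{Gr2} M. Green, {\it Griffiths' infinitesimal invariant and the Abel--Jacobi map}, J. Differential Geom. 29 (1989), 545--555.

\bibitem[GH]{GH} P. Griffiths, J. Harris, {\it On the Noether--Lefschetz theorem and some remarks on codimension-two cycles}, Math. Ann. 271 (1985), 31--51.

\bibitem[Ho]{Ho} G. Horrocks, {\it Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. 14 (1964), 689--713.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

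\bibitem[LRR]{LRR} A. F. Lopez, G. V. Ravindra, D. Raychaudhury, {\it Vector bundles of small regularity on hypersurfaces via Griffiths' infinitesimal invariant}, arXiv:2612.33624.

\bibitem[LRT]{LRT} A. F. Lopez, D. Raychaudhury, Y. Takahashi, {\it A linear lower bound on the Ulrich complexity of hypersurfaces}, arXiv:2607.03944.

\bibitem[MRR1]{MRR1} N. Mohan Kumar, A. P. Rao, G. V. Ravindra, {\it Arithmetically Cohen--Macaulay bundles on hypersurfaces}, arXiv:math/0507161.

\bibitem[MRR2]{MRR2} N. Mohan Kumar, A. P. Rao, G. V. Ravindra, {\it Arithmetically Cohen--Macaulay bundles on threefold hypersurfaces}, arXiv:math/0611620.

\bibitem[Ra]{Ra} G. V. Ravindra, {\it Curves on threefolds and a conjecture of Griffiths--Harris}, Math. Ann. 345 (2009), 731--748.

\bibitem[RR]{RR} G. V. Ravindra, D. Raychaudhury, {\it Extendable codimension two subvarieties in a general hypersurface}, arXiv:2510.08108.

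\bibitem[RT1]{RT1} G. V. Ravindra, A. Tripathi, {\it Rank 3 ACM bundles on general hypersurfaces in $\Pj^5$}, Adv. Math. 355 (2019), 106780.

\bibitem[RT2]{RT2} G. V. Ravindra, A. Tripathi, {\it On the base case of a conjecture on ACM bundles over hypersurfaces}, Geom. Dedicata 216 (2022), Paper No. 49.

\bibitem[Tr]{Tr} A. Tripathi, {\it Rank 3 arithmetically Cohen--Macaulay bundles over hypersurfaces}, J. Algebra 478 (2017), 1--11.

\bibitem[Vo]{Vo} C. Voisin, {\it Sur une conjecture de Griffiths et Harris}, Lecture Notes in Math. 1389, Springer, 1989, 270--275.

\bibitem[Wu]{Wu} X. Wu, {\it On a conjecture of Griffiths--Harris generalizing the Noether--Lefschetz theorem}, Duke Math. J. 60 (1990), 465--472.

\end{thebibliography}
\end{document}
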